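\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newcommand{\dw}{\dot\omega}
\newcommand{\bG}{\breve G}
\newcommand{\bI}{\breve I}
\newcommand{\ba}{\breve\alpha}
\newcommand{\cV}{\mathcal V}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ad}{\operatorname{ad}}

\title{Twining characters of generalized Kac-Moody algebras\\
by induction on height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In this paper we give a short proof of the theorem of Fuchs, Ray and
Schweigert \cite{FRS} on the traces of diagram automorphisms in highest
weight modules of generalized Kac-Moody (GKM) algebras.

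Let $G$ be a GKM algebra with a symmetrizable Cartan matrix, finite or
countably infinite. A symmetry of this matrix of finite order lifts to an
automorphism $\omega$ of $G$. If $\omega$ fixes the weight $\Lambda$, it
also acts, by a linear map $\tau$, on the Verma module and on the
irreducible module of highest weight $\Lambda$. The generating series
$$(\ch V)^\omega=\sum_{\omega^*\lambda=\lambda}
\tr(\tau|V_\lambda)\,e(\lambda)$$
is the twining character of the module $V$. The theorem identifies it with
an ordinary character of a second GKM algebra, the orbit Lie algebra $\bG$.
It applies to all these Verma modules, and to the irreducible modules for
which $\Lambda$ is integrable.

The finite-dimensional case is due to Jantzen \cite{J}. Kac-Moody algebras
were treated in \cite{FSS} under a linking condition, and the general case
in \cite{FRS}. The argument of \cite{FRS} derives a twining version of
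Borcherds' character formula and compares it with the formula for $\bG$. It
requires generators for the centralizer of $\omega$ in the Weyl group, an
isomorphism of that centralizer with the Weyl group of $\bG$, a trace
calculation in Poincar\'e-Birkhoff-Witt (PBW) bases showing that the Verma
twining character is anti-invariant, and the determination of the signs
attached to imaginary simple roots. Kang and Kwon \cite{KK} carried this
method over to superalgebras. Naito \cite{N} gave another proof for GKM
algebras, through Kostant's homology formula. For Kac-Moody or
finite-dimensional algebras there are also proofs by crystal bases and
paths \cite{S}, by canonical bases \cite{KLP}, and by Mirkovi\'c-Vilonen
cycles \cite{Hong,Hop}.

Our proof uses the Casimir operator and the representation theory of
$sl_2$. It needs no character formula, no homology and no theory of Weyl
groups, and the only trace it evaluates in a Verma module is on a
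one-dimensional space. We compare coefficients by induction on the height
of $\gamma=\Lambda-\lambda$, for the Verma module and for all integrable
$\Lambda$ at once. Away from a quadric, the Casimir operator shows that the
discrepancy at $\gamma$ is the same for the irreducible module as for the
Verma module. The Verma discrepancy does not depend on $\Lambda$. It can
therefore be measured in an irreducible module chosen to suit $\gamma$, in
which one reflection moves $\gamma$ to a smaller height.

As far as we know, this choice of an auxiliary highest weight is new in
this context. The tools are classical. The use of the Casimir operator goes
back to Freudenthal's recursion and to \cite{BGG,K}. The kernel and
cokernel argument in Lemma \ref{cas} is adapted from the proof of Weyl's
formula in \cite[\S26]{E}. The $sl_2$ in Lemma \ref{refl} is the one
familiar from folding Dynkin diagrams. Lemma \ref{ineq} is a version of the
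inequality in the proof of Borcherds' formula \cite{B},
\cite[\S11.13]{K}, which is also used in \cite{FRS}. These three lemmas are
proved in full below.

Section 2 contains the definitions and lists the standard facts that we
quote. In Section 3 we state the theorem, Theorem \ref{main}, and prove it.

\section{Definitions and standard facts}

All vector spaces are complex. Let $I$ be a finite or countable set, and
let $A=(a_{ij})_{i,j\in I}$ be a real symmetric matrix such that
$$a_{ij}\le0\ \text{ if }i\ne j,\qquad
2a_{ij}/a_{ii}\in\mathbb Z\ \text{ if }a_{ii}>0 .$$
Let $H$ be an abelian Lie algebra, with linearly independent elements
$h_i\in H$ and linearly independent $\alpha_i\in H^*$ satisfying
$\alpha_j(h_i)=a_{ij}$. The GKM algebra $G$ is generated by $H$ and
$e_i,f_i$ $(i\in I)$, subject to
\begin{gather*}
[e_i,f_j]=\delta_{ij}h_i,\qquad [h,e_i]=\alpha_i(h)e_i,\qquad
[h,f_i]=-\alpha_i(h)f_i,\\
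(\ad e_i)^{1-2a_{ij}/a_{ii}}e_j=(\ad f_i)^{1-2a_{ij}/a_{ii}}f_j=0
\quad(a_{ii}>0,\ i\ne j),\\
[e_i,e_j]=[f_i,f_j]=0\quad(a_{ij}=0).
\end{gather*}
We have $G=G_-\oplus H\oplus G_+$, where $G_-$ is generated by the $f_i$
and $G_+$ by the $e_i$.

Put $Q_+=\sum_i\mathbb Z_{\ge0}\,\alpha_i$. For
$\gamma=\sum k_i\alpha_i\in Q_+$ write $\hgt\gamma=\sum k_i$ and
$\supp\gamma=\{i\mid k_i\neq0\}$. For $\lambda\in H^*$ set
$(\lambda,\alpha_i)=\lambda(h_i)$, and extend linearly in the second
argument. A weight $\Lambda$ is \emph{integrable} if
$(\Lambda,\alpha_i)\ge0$ for all $i$ and
$2(\Lambda,\alpha_i)/a_{ii}\in\mathbb Z$ whenever $a_{ii}>0$. The Verma
module and the irreducible module of highest weight $\Lambda$ are denoted
by $M(\Lambda)$ and $L(\Lambda)$.

Fix a permutation $\dw$ of $I$ of finite order with
$a_{\dw i,\dw j}=a_{ij}$. Let $\omega$ be an associated diagram
automorphism of $G$, so that $\omega e_i=e_{\dw i}$,
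$\omega f_i=f_{\dw i}$, and $\omega$ restricts to an automorphism of $H$ of
finite order. (Taking $A$ symmetric loses nothing. Positive rescalings of
the rows do not change $G$, and a symmetrizing matrix can be averaged over
$\dw$.) Put $\omega^*\lambda=\lambda\circ\omega$, so that
$\omega^*\alpha_i=\alpha_{\dw^{-1}i}$. A weight fixed by $\omega^*$ is
called \emph{symmetric}.

Let $H^0$ be the fixed subspace of $\omega$ in $H$, and let $\bar\lambda$
be the average of the $\omega^*$-orbit of $\lambda$. Then $\lambda$ and
$\bar\lambda$ agree on $H^0$. Restriction is a bijection from the symmetric
weights onto $(H^0)^*$, and we identify these two spaces. Since the $h_i$
are independent and we may average, every function on $I$ that is constant
on $\dw$-orbits has the form $i\mapsto(\lambda,\alpha_i)$ with $\lambda$
symmetric. In particular we can fix a symmetric $\rho$ with
$(\rho,\alpha_i)=a_{ii}/2$ for all $i$. We put
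$$q_\Lambda(\gamma)=2(\Lambda+\rho,\gamma)-(\gamma,\gamma).$$

Besides the PBW theorem we use the following textbook facts.

\begin{itemize}
\item[(F1)] On every $G$-module that is a sum of weight spaces
$V_{\Lambda-\gamma}$, $\gamma\in Q_+$, the Casimir operator is defined. Up
to an additive constant, it acts on $V_{\Lambda-\gamma}$ as
$$\Omega=2\sum_{\alpha>0}\sum_k f_\alpha^{(k)}e_\alpha^{(k)}
-q_\Lambda(\gamma),$$
where $e_\alpha^{(k)}$ and $f_\alpha^{(k)}$ run through dual bases of the
root spaces $G_\alpha$ and $G_{-\alpha}$. The operator $\Omega$ commutes
with $G$; see \cite[Theorem 2.6 and \S11.13]{K} and \cite{B}. (On a given
vector, commutation with a generator involves only finitely many simple
roots, so the statement for infinite $I$ follows from that for finite $I$.)

\item[(F2)] If $\Lambda$ is integrable and $a_{ii}>0$, then $e_i$ and $f_i$
act locally nilpotently on $L(\Lambda)$; see
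\cite[Lemma 10.1 and \S11.13]{K}.

\item[(F3)] A weight module over a finite-dimensional semisimple Lie
algebra on which the Chevalley generators act locally nilpotently is a sum
of finite-dimensional modules. (Each root vector is conjugate to a multiple
of a generator and so acts locally nilpotently; now apply PBW.) In a sum of
finite-dimensional modules over $sl_2=\langle E,h,F\rangle$, the
eigenvalues of $h$ are integers, and for $n\ge0$ the operator $E^n$ maps
the $(-n)$-eigenspace bijectively onto the $n$-eigenspace.
\end{itemize}

We turn to the orbit Lie algebra. For a $\dw$-orbit $J\subset I$ and any
$i\in J$, put
$$\beta_J=\sum_{j\in J}\alpha_j,\qquad
\kappa_J=(\beta_J,\alpha_i)=\sum_{j\in J}a_{ij}\le a_{ii}.$$
The symmetric elements of $Q_+$ form the set
$Q^0_+=\sum_J\mathbb Z_{\ge0}\,\beta_J$. Call $J$ \emph{real} if
$\kappa_J>0$. As the off-diagonal entries of $A$ are nonpositive,
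\begin{equation}\label{neg}
(\delta,\alpha_i)\le0\quad\text{for all }\delta\in Q^0_+,\quad
\text{unless $i$ lies in a real orbit.}
\end{equation}
For a real orbit, $\kappa_J$ is a positive integer multiple of $a_{ii}/2$.
So either $\kappa_J=a_{ii}$ and the nodes of $J$ are mutually unlinked, or
$\kappa_J=a_{ii}/2$ and each node has exactly one neighbour in $J$, with
$a_{ij}=-a_{ii}/2$. The $e_j,f_j$ $(j\in J)$ accordingly generate a direct
sum $G_J$ of copies of $sl_2$ or of $sl_3$. For real $J$ we define
$$r_J\lambda=\lambda-\frac{2(\lambda,\beta_J)}{(\beta_J,\beta_J)}\,\beta_J .$$

Let $\bI$ be the set of orbits with $\kappa_J>0$ or $\kappa_J=a_{ii}$. For
$J\in\bI$ put $s_J=2$ if $\kappa_J=a_{ii}/2>0$, and $s_J=1$ otherwise. Thus
$s_J\kappa_J=a_{ii}$. Set $\ba_J=s_J\beta_J$.

\begin{lemma}\label{fold}
The matrix $\breve A=((\ba_J,\ba_K))_{J,K\in\bI}$ satisfies the conditions
imposed on $A$, and its positive diagonal entries are those with $J$ real.
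We have $(\rho,\ba_J)=\frac12(\ba_J,\ba_J)$. If $\Lambda$ is symmetric and
integrable, then $(\Lambda,\ba_J)\ge0$ for all $J\in\bI$, and
$2(\Lambda,\ba_J)/(\ba_J,\ba_J)\in\mathbb Z$ for real $J$.
\end{lemma}

\begin{proof}
The matrix is symmetric with nonpositive off-diagonal entries. For
$i\in J\in\bI$ and symmetric $\lambda$,
$$(\lambda,\ba_J)=s_J|J|\,(\lambda,\alpha_i),\qquad
(\ba_J,\ba_J)=s_J^2|J|\,\kappa_J=s_J|J|\,a_{ii}.$$
The remaining assertions follow on taking $\lambda=\ba_K$, $\rho$ and
$\Lambda$.
\end{proof}

\begin{definition}
The orbit Lie algebra $\bG$ is the GKM algebra with Cartan matrix
$\breve A$, Cartan subalgebra $H^0$, simple roots $\ba_J$ and elements
$\breve h_J=s_J\sum_{j\in J}h_j$, for $J\in\bI$.
\end{definition}

\noindent\textbf{Remarks.} 1. Dividing row $J$ of $\breve A$ by $s_J|J|$
gives the entries $s_K\sum_{k\in K}a_{ik}$, $i\in J$, used in \cite{FRS}.
So $\bG$ is the orbit Lie algebra of that paper, and our identification of
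$(H^0)^*$ with the symmetric weights is the map denoted there by
$P_\omega^*$.

\noindent 2. Since $\lambda(\breve h_J)=(\lambda,\ba_J)$, the pairing for
$\bG$ is the restriction of the pairing for $G$. By Lemma \ref{fold}, $\bG$
has the same Weyl vector $\rho$, and hence the same functions $q_\Lambda$.
Its simple reflections are the $r_J$, and a symmetric integrable weight of
$G$ is integrable for $\bG$.

\begin{definition}
Let $\Lambda$ be symmetric. A twined module below $\Lambda$ is a $G$-module
$V=\bigoplus_{\gamma\in Q_+}V_{\Lambda-\gamma}$ with finite-dimensional
weight spaces, together with a linear bijection $\tau$ of $V$ such that
$\tau(xv)=\omega^{-1}(x)\tau(v)$ for $x\in G$ and $v\in V$. Then
$\tau V_\lambda=V_{\omega^*\lambda}$, and the twining character of $V$ is
$$(\ch V)^\omega=\sum_{\gamma\in Q^0_+}
\tr(\tau|V_{\Lambda-\gamma})\,e(\Lambda-\gamma).$$
\end{definition}

The modules $M(\Lambda)$ and $L(\Lambda)$ are twined by
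$\tau(uv_\Lambda)=\omega^{-1}(u)v_\Lambda$, where $u\in U(G)$ and
$v_\Lambda$ is a highest weight vector. We write $\cV^\omega_\Lambda$ and
$\Psi^\omega_\Lambda$ for their twining characters. We write
$\breve\cV_\Lambda$ and $\breve\Psi_\Lambda$ for the ordinary characters of
the Verma and irreducible $\bG$-modules of highest weight $\Lambda$.

\section{Comparison with the characters of the orbit Lie algebra}

The result to be proved is Theorem 3.1 of \cite{FRS}.

\begin{theorem}\label{main}
For every symmetric weight $\Lambda$ we have
$\cV^\omega_\Lambda=\breve\cV_\Lambda$. If $\Lambda$ is also integrable,
then it is integrable for $\bG$, and
$\Psi^\omega_\Lambda=\breve\Psi_\Lambda$.
\end{theorem}

Since $M(\Lambda)$ is free of rank one over $U(G_-)$, we have
$\cV^\omega_\Lambda=e(\Lambda)Z$, where
$$Z=\sum_{\gamma\in Q^0_+}z(\gamma)e(-\gamma),\qquad
z(\gamma)=\tr\big(\omega^{-1}|U(G_-)_{-\gamma}\big),$$
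does not depend on $\Lambda$. An element of $Q_+$ is a sum of two others in
only finitely many ways. Hence series of this shape can be multiplied, and
those with constant term $1$, such as $Z$, can be inverted. Three lemmas
prepare the proof of the theorem.

\begin{lemma}\label{cas}
Let $\Lambda$ be symmetric, and let $\gamma\in Q^0_+$ satisfy
$q_\Lambda(\gamma)\ne0$. Then the coefficient of $e(\Lambda-\gamma)$ in
$\Psi^\omega_\Lambda/Z$ is zero.
\end{lemma}

\begin{proof}
For a twined module $V$ below $\Lambda$, let $c(V)$ be the coefficient of
$e(\Lambda-\gamma)$ in $(\ch V)^\omega/Z$. We prove by descending induction
on $n$:
\begin{center}
if $\Omega V=0$, and $V_{\Lambda-\delta}=0$ whenever $\hgt\delta<n$, then
$c(V)=0$.
\end{center}
The case $n=0$ gives the lemma, because $\Omega$ kills $v_\Lambda$ and
therefore all of $L(\Lambda)$.

The claim is clear for $n>\hgt\gamma$. For the inductive step put
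$T=\bigoplus_{\hgt\delta=n}V_{\Lambda-\delta}$. This space is stable under
$H$ and $\tau$ and is killed by $G_+$. By (F1), $\Omega$ acts on
$T_{\Lambda-\delta}$ as $-q_\Lambda(\delta)$. So $T_{\Lambda-\delta}=0$
unless $q_\Lambda(\delta)=0$, and in particular $T_{\Lambda-\gamma}=0$.

The induced module
$$M=U(G)\otimes_{U(H\oplus G_+)}T\cong U(G_-)\otimes T$$
is twined by $\omega^{-1}\otimes\tau$. The operator $\Omega$ kills
$1\otimes T$, hence $M$. The map $\omega^{-1}\otimes\tau$ permutes the
summands $U(G_-)_{-\epsilon}\otimes T_\lambda$, and only those with both
$\epsilon$ and $\lambda$ symmetric contribute to its trace. Thus
$$(\ch M)^\omega=Z\sum_{\omega^*\lambda=\lambda}
\tr(\tau|T_\lambda)\,e(\lambda),$$
and so $c(M)=0$. The natural homomorphism $\pi:M\to V$ commutes with
$\tau$, and it is bijective in the weights $\Lambda-\delta$ with
$\hgt\delta\le n$. Its kernel and cokernel therefore satisfy the hypothesis
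for $n+1$. As traces are additive,
$c(V)=c(M)-c(\ker\pi)+c(\operatorname{coker}\pi)=0$.
\end{proof}

\begin{lemma}\label{refl}
Let $\Lambda$ be symmetric and integrable, and let $J$ be a real orbit. For
every symmetric $\lambda$, the coefficients of $e(\lambda)$ and
$e(r_J\lambda)$ in $\Psi^\omega_\Lambda$ are equal.
\end{lemma}

\begin{proof}
Put $V=L(\Lambda)$. The elements
$$E=\sum_{j\in J}e_j,\qquad h=\frac2{\kappa_J}\sum_{j\in J}h_j,\qquad
F=\frac2{\kappa_J}\sum_{j\in J}f_j$$
form an $sl_2$-triple in $G_J$. They are fixed by $\omega$, so they commute
with $\tau$. By (F2) and (F3), $V$ is a sum of finite-dimensional modules
over $G_J$, and hence over this $sl_2$.

For symmetric $\mu$ let $V[\mu]=\bigoplus_{\bar\nu=\mu}V_\nu$. This space
is finite-dimensional, because $\bar\nu=\mu$ prescribes the sum of the
coefficients of $\Lambda-\nu\in Q_+$ over each orbit. The map $\tau$
permutes the summands, and $\mu$ is the only symmetric index. Hence
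$\tr(\tau|V[\mu])=\tr(\tau|V_\mu)$.

Put $\theta=\beta_J/|J|$. Then $\bar\alpha_j=\theta$ for $j\in J$,
$\theta(h)=2$, and $r_J\lambda=\lambda-\lambda(h)\theta$. The space
$\bigoplus_{t\in\mathbb Z}V[\lambda+t\theta]$ is an $sl_2$-submodule whose
summands are the eigenspaces of $h$, with eigenvalues $\lambda(h)+2t$. If
$\lambda(h)$ is not an integer, then $V[\lambda]=V[r_J\lambda]=0$.
Otherwise, after exchanging $\lambda$ and $r_J\lambda$ if necessary, we
have $\lambda(h)=-n\le0$. By (F3), $E^n:V[\lambda]\to V[r_J\lambda]$ is a
bijection. It commutes with $\tau$, so the two traces agree.
\end{proof}

\begin{lemma}\label{ineq}
Let $\Lambda$ be symmetric and integrable, and let $\gamma\in Q^0_+$.
Suppose that $q_\Lambda(\gamma)=0$ and that
$(\Lambda+\rho-\gamma,\alpha_i)\ge0$ for all $i$ in real orbits. Then the
$\alpha_i$ with $i\in\supp\gamma$ are orthogonal to $\Lambda$ and pairwise
orthogonal.
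\end{lemma}

\begin{proof}
Write $S=\supp\gamma$ and $\gamma=\sum_{i\in S}k_i\alpha_i$. Then
$$0=q_\Lambda(\gamma)=\sum_{i\in S}k_it_i,\qquad
t_i=(\Lambda+\rho,\alpha_i)+(\Lambda+\rho-\gamma,\alpha_i).$$
If $i\in S$ lies in a real orbit, then $t_i\ge a_{ii}/2>0$. For any other
$i\in S$, apply \eqref{neg} to $\gamma-\sum_{j\in S}\alpha_j\in Q^0_+$.
This gives $(\gamma,\alpha_i)\le\sum_{j\in S}a_{ij}$, so that
$$t_i\ \ge\ 2(\Lambda,\alpha_i)+\sum_{j\in S,\ j\ne i}(-a_{ij}),$$
where every term on the right is nonnegative. Hence all the $t_i$ vanish,
$S$ contains no real orbit, and all these terms are zero.
\end{proof}

Lemmas \ref{cas} and \ref{refl} also apply to $\bG$ with the identity
automorphism, whose twining characters are the ordinary characters. By
Remark 2 of Section 2, the functions $q_\Lambda$ and the reflections $r_J$
that occur are the same as for $G$.

\begin{proof}[Proof of Theorem \ref{main}]
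Write $\breve\cV_\Lambda=e(\Lambda)\breve Z$ and
$$\breve Z=\sum\breve z(\gamma)e(-\gamma),\qquad
\Psi^\omega_\Lambda=\sum m_\Lambda(\gamma)e(\Lambda-\gamma),\qquad
\breve\Psi_\Lambda=\sum\breve m_\Lambda(\gamma)e(\Lambda-\gamma).$$
All three sums run over $\gamma\in Q^0_+$; the coefficients $\breve z$ and
$\breve m_\Lambda$ vanish unless $\gamma$ is a sum of simple roots $\ba_J$.
Throughout the proof, $\Lambda$ ranges over the symmetric integrable
weights, and heights are those of $G$. We show by induction on
$\hgt\gamma$ that the numbers
$$d=z(\gamma)-\breve z(\gamma),\qquad
d_\Lambda=m_\Lambda(\gamma)-\breve m_\Lambda(\gamma)$$
are all zero. This gives both assertions, since $Z$ and $\breve Z$ do not
depend on the highest weight. For $\gamma=0$ all coefficients equal $1$.
Let $\gamma\ne0$, and assume the result for all smaller heights and all
$\Lambda$. We make four observations.

\smallskip\noindent
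(a) \emph{If $q_\Lambda(\gamma)\ne0$, then $d_\Lambda=d$.}
Let $\varphi(\delta)$ be the coefficient of $e(\Lambda-\delta)$ in
$\Psi^\omega_\Lambda/Z$. Then
$$m_\Lambda(\gamma)=z(\gamma)+\varphi(\gamma)
+\sum_{\delta+\epsilon=\gamma,\ \ \delta,\epsilon\ne0}
\varphi(\delta)z(\epsilon),$$
and the same identity holds for $\bG$. By induction,
$\Psi^\omega_\Lambda$ and $Z$ agree with $\breve\Psi_\Lambda$ and
$\breve Z$ in heights less than $\hgt\gamma$, and hence so do the two
quotients. The last sum is therefore the same for $G$ and for $\bG$. By
Lemma \ref{cas}, the middle term vanishes for both.

\smallskip\noindent
(b) \emph{If $(\Lambda-\gamma,\alpha_i)<0$ for some $i$ in a real orbit
$J$, then $d_\Lambda=0$.}
Here $r_J(\Lambda-\gamma)=\Lambda-\gamma'$ with $\gamma'=\gamma-t\beta_J$
and $t>0$. By Lemma \ref{refl} for $G$ and for $\bG$, $d_\Lambda$ is the
coefficient of $e(\Lambda-\gamma')$ in
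$\Psi^\omega_\Lambda-\breve\Psi_\Lambda$. This is zero trivially if
$\gamma'\notin Q^0_+$, and by induction otherwise.

\smallskip\noindent
(c) \emph{If $(\Lambda,\alpha_i)=0$ for all $i\in\supp\gamma$, then
$d_\Lambda=0$.}
For these $i$, the vector $f_iv_\Lambda\in L(\Lambda)$ is killed by every
$e_j$ and is therefore zero. Hence $L(\Lambda)_{\Lambda-\gamma}=0$ and
$m_\Lambda(\gamma)=0$. The same argument for $\bG$ gives
$\breve m_\Lambda(\gamma)=0$.

\smallskip\noindent
(d) \emph{If the $\alpha_i$ with $i\in\supp\gamma$ are pairwise orthogonal,
then $d=0$.}
The corresponding $f_i$ commute. So for $\gamma=\sum k_i\alpha_i$, the
single monomial $\prod f_i^{k_i}$ is a basis of $U(G_-)_{-\gamma}$. It is
fixed by $\omega$, so $z(\gamma)=1$. Every orbit $J\subset\supp\gamma$ has
$\kappa_J=a_{ii}$, so $J\in\bI$ and $\ba_J=\beta_J$. These simple roots of
$\bG$ are pairwise orthogonal, and hence $\breve z(\gamma)=1$ as well.

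\smallskip
We first show that $d=0$. Choose a symmetric weight $\Gamma$ with
$$(\Gamma,\alpha_i)=
\begin{cases}
(\gamma,\alpha_i)-a_{ii}/2&\text{if }(\gamma,\alpha_i)>0,\\
0&\text{otherwise.}
\end{cases}$$
If $(\gamma,\alpha_i)>0$, then $i$ lies in a real orbit by \eqref{neg}, so
$a_{ii}>0$ and $(\gamma,\alpha_i)$ is a positive integer multiple of
$a_{ii}/2$. Thus $\Gamma$ is integrable. If there is such an $i$, then
$(\Gamma-\gamma,\alpha_i)=-a_{ii}/2<0$ and (b) applies to $\Gamma$. If
there is none, then (c) applies. In either case $d_\Gamma=0$.

If $q_\Gamma(\gamma)\ne0$, then $d=d_\Gamma=0$ by (a). Suppose that
$q_\Gamma(\gamma)=0$. For $i$ in a real orbit,
$(\Gamma+\rho-\gamma,\alpha_i)$ is zero if $(\gamma,\alpha_i)>0$, and is at
least $a_{ii}/2$ otherwise. So Lemma \ref{ineq} applies to $\Gamma$, and
$d=0$ by (d).

Finally, let $\Lambda$ be any symmetric integrable weight. If
$q_\Lambda(\gamma)\ne0$, then $d_\Lambda=d=0$ by (a). If
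$q_\Lambda(\gamma)=0$, then either (b) applies, or
$(\Lambda-\gamma,\alpha_i)\ge0$ for all $i$ in real orbits. In the latter
case Lemma \ref{ineq} shows that (c) applies. So $d_\Lambda=0$ in all
cases, and the induction is complete.
\end{proof}

\noindent\textbf{Remarks.} 1. The trivial module alone would not suffice in
place of $L(\Gamma)$, because $q_0(\gamma)$ may vanish. It does so, for
example, at every $\gamma=\ba_J$. As an illustration, let $\omega$ exchange
the two nodes of $A_2$, and put $\beta=\alpha_1+\alpha_2$. For
$\gamma=\beta$ we have $\Gamma=0$ and $q_\Gamma(\gamma)=2$, which gives
$z(\beta)=0$. For $\gamma=2\beta$ we have $q_0(\gamma)=0$, but now
$\Gamma=\beta$ and $q_\Gamma(\gamma)=8$. The reflection exchanges the
lowest and highest weights of $L(\Gamma)$, so
$z(2\beta)=m_\Gamma(2\beta)=m_\Gamma(0)=1$. The simple root $2\beta$ of
$\bG$ thus appears without any calculation in $U(sl_3)$.

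\noindent 2. Orbits outside $\bI$ needed no separate treatment. They are
covered by Lemma \ref{ineq}, and the theorem shows that they never occur in
the support of a $\gamma$ with $z(\gamma)\neq0$ or $m_\Lambda(\gamma)\ne0$,
for $\Lambda$ integrable.

\noindent 3. The explicit formulas of \cite{FRS} are now consequences of
the theorem. The PBW theorem for $\bG$ gives
$\cV^\omega_\Lambda=e(\Lambda)\prod_{\alpha}(1-e(-\alpha))^{-\dim\bG_\alpha}$,
the product being over the positive roots of $\bG$. Borcherds' character
formula for $\bG$ expresses $\Psi^\omega_\Lambda$ as a quotient of two
alternating sums.

\end{document}
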